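\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{enumitem}
	\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\newterm}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\hC}{\widehat{\mathsf{C}}}
\newcommand{\Cdet}{\mathsf{C}_{\mathrm{det}}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\Setcat}{\mathsf{Set}}
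\newcommand{\stoch}{\mathsf{Stoch}}
\newcommand{\borelstoch}{\mathsf{BorelStoch}}
\newcommand{\Dep}{\mathsf{Dep}}
\newcommand{\Assoc}{\mathsf{Assoc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\down}{{\downarrow}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\DeclareMathOperator{\cop}{copy}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\Cov}{Cov}

\title{Causality as Positivity with Tests,\\[2pt] and the Hierarchy of Information Flow Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Every causal Markov category is known to be positive, and the converse is known to fail.
	We strengthen this implication to an equivalence: \emph{a Markov category is causal if and only if it embeds into a positive one in which almost sure equality can be tested}.
	We also characterize causality of representable Markov categories by a pullback condition, and we show that positivity does not imply relative positivity.
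	Finally, we show that causality does not account for all consequences of conditionals.
	The causal category of measurable spaces and Markov kernels embeds into no Markov category with conditionals, and no finite list of first-order axioms describes the Markov categories that do.
\end{abstract}

\tableofcontents

\section{Introduction}

Markov categories~\cite{chojacobs,fritz} allow one to prove theorems of probability from a few structural assumptions.
Three of the most common assumptions are the existence of conditionals, causality and positivity.
The first implies the other two~\cite{fritz}.
Fritz, Gonda, Houghton-Larsen, Lorenzin, Perrone and Stein named such conditions \newterm{information flow axioms}, and the main theorem of their paper says that causality implies positivity while the converse fails~\cite[Theorem~2.24]{dilations}.
They also showed that causality implies relative positivity.
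They left undecided whether positivity implies relative positivity, and they asked for a characterization of causality for representable Markov categories~\cite[Figure~1 and Question~2.26]{dilations}.

Later work introduced further conditions, among them the equalizer principle~\cite{supports} and the Cauchy--Schwarz axiom~\cite{aldoushoover}.
For Markov categories with all supports, causality is equivalent to the functoriality of supports~\cite{supports}.
For representable categories, conditionals have been related to weak pullback properties of the monad~\cite{bohinen}.
To our knowledge, the two questions above have remained open.

In this paper we determine exactly what separates the two axioms.
A \emph{test} for two parallel morphisms is an event that occurs almost surely precisely when the morphisms agree almost surely.
Tests exist for standard Borel spaces, and equally for signed probabilities, so they do not by themselves entail positivity.
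Our main result is that \newterm{a Markov category is causal if and only if it embeds into a positive Markov category with tests} (Theorem~\ref{thm:main}).
It makes no assumption on the category.
Since positivity passes to subcategories, it contains the implication of~\cite{dilations}.
Asking for tests only for deterministic morphisms characterizes a weaker axiom, \emph{deterministic causality}, which already implies relative positivity.

One might hope for still more, namely that every causal Markov category embeds into one with conditionals.
Causality would then imply every equational inference that conditionals justify, with positivity as just one instance.
We disprove this, and we show that \newterm{no finite list of axioms} can take the place of causality in such a statement (Theorem~\ref{thm:infinite}).

\subsection{Summary of the paper}

\begin{itemize}
	\item Section~\ref{sec:background} fixes notation and states the axioms.
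	\item Section~\ref{sec:main} introduces deterministic causality and tests, and proves Theorem~\ref{thm:main} by means of a category of \newterm{adaptive kernels}.
		Proposition~\ref{prop:monad} answers the question on representable categories.
		Proposition~\ref{prop:norep} shows that the extension in Theorem~\ref{thm:main} cannot be required to be almost surely compatibly representable.
	\item Section~\ref{sec:separating} constructs two representable Markov categories.
		The first is positive but not relatively positive.
		The second is relatively positive and almost surely compatibly representable, but fails even deterministic causality.
	\item Section~\ref{sec:beyond} derives a sequence of \newterm{path axioms} from conditionals.
		We show that $\stoch$ violates the second one (Proposition~\ref{prop:stoch}), that the hierarchy in Figure~\ref{fig:hierarchy} is strict (Theorem~\ref{thm:strict}), and that no finite axiomatization exists (Theorem~\ref{thm:infinite}).
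\end{itemize}

\begin{figure}[ht]
	\centering
	\begin{tabular}{rcll}
		& & & converse refuted by \\ \hline
		conditionals & $\Longrightarrow$ & subconditionality & dyadic probabilities \\
		subconditionality & $\Longrightarrow$ & causality & Proposition~\ref{prop:stoch} \\
		causality & $\Longrightarrow$ & deterministic causality & the example of \cite[Proposition~2.25]{dilations} \\
		deterministic causality & $\Longrightarrow$ & relative positivity & Proposition~\ref{prop:assoc} \\
		relative positivity & $\Longrightarrow$ & positivity & Proposition~\ref{prop:dep}
	\end{tabular}
	\caption{The axioms of Definition~\ref{def:axioms}. Every counterexample is representable.}
	\label{fig:hierarchy}
\end{figure}

\subsubsection*{Prerequisites for reading}

The reader should know the basics of Markov categories as in~\cite{fritz}.
Section~\ref{sec:beyond} also uses a nonmeasurable set and \L o\'s's theorem on ultraproducts.

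\subsection{Markov categories, dilations, and the axioms}\label{sec:background}

A \newterm{Markov category} $\cC$ is a symmetric monoidal category with terminal unit $I$, whose objects carry commutative comonoid structures $(\cop,\del)$ compatible with $\otimes$.
We suppress associators and unitors, and we work in a universe in which the categories under discussion are small.
We write $\pair{f,g} \coloneqq (f\otimes g)\cop$.
The morphisms that discard tensor factors are denoted by $\pr$, and the marginals of $\pi\colon A\to X\otimes E$ are $\pi_X \coloneqq \pr_X\pi$ and $\pi_E \coloneqq \pr_E\pi$.
Such a $\pi$ is a \newterm{dilation} of $\pi_X$.
A morphism $f$ is \newterm{deterministic} if $\cop f=\pair{f,f}$, and these morphisms form a cartesian subcategory $\Cdet$.
An \newterm{embedding} is a faithful Markov functor, where Markov functors are strong symmetric monoidal and preserve the comonoids.

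For $p\colon A\to X$ and $f,g\colon X\to Y$, \newterm{almost sure equality} and \newterm{dilational equality}~\cite[Definition~4.1]{dilations} are defined by
\begin{align*}
	f =_p g \quad&\iff\quad \pair{\id,f}\,p=\pair{\id,g}\,p,\\
	f \approx_p g \quad&\iff\quad (f\otimes\id)\,\pi=(g\otimes\id)\,\pi \ \text{ for every dilation $\pi$ of $p$}.
\end{align*}
We call $f$ \newterm{$p$-a.s.\ deterministic} if $\cop f=_p\pair{f,f}$.

\begin{lemma}\label{lem:dil}
	The following hold in every Markov category.
	\begin{enumerate}
		\item If $f\approx_p g$, then $f=_p g$ and $fp=gp$.
		\item If $f\approx_p f'$ and $g\approx_{fp}g'$, then $gf\approx_p g'f'$.
		\item If $p\colon A\to X\otimes X'$, $f\approx_{p_X}f'$ and $g\approx_{p_{X'}}g'$, then $f\otimes g\approx_p f'\otimes g'$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For (i), use the dilation $\cop p$.
	For (ii), if $\pi$ dilates $p$, then $(f\otimes\id)\pi=(f'\otimes\id)\pi$ dilates $fp$.
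	For (iii), a dilation of $p$ is also a dilation of $p_X$, so $f$ may be replaced by $f'$.
	The result is a dilation of $p_{X'}$, so $g$ may be replaced by $g'$.
\end{proof}

\begin{definition}\label{def:axioms}
	A Markov category $\cC$
	\begin{enumerate}
		\item \newterm{has conditionals} if every $f\colon A\to X\otimes Y$ equals $(\id\otimes c)(\cop\otimes\id)\pair{f_X,\id}$ for some $c\colon X\otimes A\to Y$;
		\item is \newterm{subconditional} if it embeds into a Markov category with conditionals;
		\item is \newterm{causal} if $h_1=_p h_2$ implies $h_1\approx_p h_2$;
		\item is \newterm{deterministically causal} if this implication holds for deterministic $h_1$ and $h_2$;
		\item is \newterm{relatively positive} if $\pi=_p\pair{\pi_X,\pi_E}$ whenever $\pi_X$ is $p$-a.s.\ deterministic;
		\item is \newterm{positive} if $\pi=\pair{\pi_X,\pi_E}$ whenever $\pi_X$ is deterministic.
	\end{enumerate}
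\end{definition}

Conditions (iii) and (vi) are equivalent to the original definitions by \cite[Proposition~4.3 and Theorem~2.8]{dilations}.
The original form of (v) says that $\pair{g,\id}f=_p\pair{gf,f}$ whenever $gf$ is $p$-a.s.\ deterministic.
It follows from (v) by taking $\pi=\pair{g,\id}f$, and it gives (v) by taking $f=\pi$ and $g=\pr_X$ and marginalizing.
Conditionals imply causality and positivity~\cite[Proposition~11.34 and Lemma~11.24]{fritz}.
Each of (iii)--(vi) is an implication between equations, so it holds in $\cC$ if $\cC$ embeds into a category where it holds.

We call $\cC$ \newterm{representable} if the inclusion $\Cdet\to\cC$ has a right adjoint $P$.
Then every $f\colon A\to X$ equals $\samp\, f^\sharp$ for a unique deterministic $f^\sharp\colon A\to PX$, where $\samp$ is the counit.
If moreover $f=_p g$ implies $f^\sharp=_p g^\sharp$, then $\cC$ is \newterm{a.s.-compatibly representable}~\cite{representable}.

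For a commutative semiring $R$, the Markov category $\Kl(D_R)$ has sets as objects.
Its morphisms are the $R$-valued kernels $f(x|a)$ for which each $f(\cdot|a)$ is finitely supported and sums to $1$.
If $R$ is nontrivial and has no zero divisors, then the deterministic morphisms are the functions and $\Kl(D_R)$ is representable~\cite[Lemma~2.10 and the discussion after it]{dilations}.
We write $\stoch$ for the category of measurable spaces and Markov kernels, and $\borelstoch$ for its full subcategory of standard Borel spaces.

\section{Causality as positivity in the presence of tests}\label{sec:main}

We first isolate the part of causality that is responsible for positivity.
We then show that tests give a converse, and that they can be adjoined to every causal Markov category in a way that keeps it positive.

\subsection{Deterministic causality}

\begin{proposition}\label{prop:dc}
	For a Markov category $\cC$, the following are equivalent:
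	\begin{enumerate}
		\item $\cC$ is deterministically causal.
		\item If $\pi\colon A\to X\otimes X\otimes E$ dilates a morphism of the form $\cop q$, then $\pi$ factors through $\cop\otimes\id_E$.
		\item If $h_1=_p h_2$ and $h_1$ is $p$-a.s.\ deterministic, then $h_1\approx_p h_2$.
	\end{enumerate}
\end{proposition}
\begin{proof}\hfill
	\begin{description}[font=\normalfont]
		\item[(i)$\Rightarrow$(ii):]
			The two projections $X\otimes X\to X$ are deterministic and $(\cop q)$-a.s.\ equal, hence dilationally equal.
			Apply this to the dilation obtained from $\pi$ by putting a copy of the first output into the environment.
			This gives
			\[
				(\pair{\pr_1,\pr_1}\otimes\id)\,\pi=(\pair{\pr_2,\pr_1}\otimes\id)\,\pi.
			\]
			Swapping the first two outputs yields $(\cop\pr_1\otimes\id)\,\pi=\pi$.
		\item[(ii)$\Rightarrow$(iii):]
			The assumptions give
			\[
				\pair{h_1,h_2}\,p=(h_1\otimes\id)\pair{\id,h_2}\,p=(h_1\otimes\id)\pair{\id,h_1}\,p=\cop h_1p.
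			\]
			So for any dilation $\pi$ of $p$, the morphism $(\pair{h_1,h_2}\otimes\id)\pi$ factors through $\cop\otimes\id$.
			Discarding its second output or its first one thus gives the same result, that is, $(h_1\otimes\id)\pi=(h_2\otimes\id)\pi$.
		\item[(iii)$\Rightarrow$(i):] Deterministic morphisms are $p$-a.s.\ deterministic. \qedhere
	\end{description}
\end{proof}

The next proof adapts that of \cite[Theorem~2.24]{dilations}, which applies causality to a pair of projections.
We need the conclusion in dilational form.

\begin{proposition}\label{prop:strongpos}
	Let $\cC$ be deterministically causal.
	If $\pi\colon A\to X\otimes E$ has a $p$-a.s.\ deterministic marginal $\pi_X$, then $\pi\approx_p\pair{\pi_X,\pi_E}$.
	In particular, $\cC$ is relatively positive.
\end{proposition}
\begin{proof}
	Let $\rho$ be a dilation of $p$, and put $\sigma\coloneqq(\pair{\pi_X,\pi}\otimes\id)\rho$.
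	The marginal of $\sigma$ on its two $X$ outputs is $\pair{\pi_X,\pi_X}p=\cop\pi_Xp$.
	By Proposition~\ref{prop:dc}(ii), it does not matter which of these outputs is discarded.
	Discarding the first gives $(\pi\otimes\id)\rho$, and discarding the second gives $(\pair{\pi_X,\pi_E}\otimes\id)\rho$.
\end{proof}

\subsection{Tests}

\begin{definition}\label{def:test}
	A \newterm{test} for $h_1,h_2\colon X\to Y$ consists of deterministic morphisms $t\colon X\to B$ and $b\colon I\to B$ such that, for every $E$ and every $q\colon A\to X\otimes E$,
	\[
		h_1\pr_X=_q h_2\pr_X \quad\iff\quad t\,\pr_X=_q b\del.
	\]
	A Markov category \newterm{has tests} if every parallel pair has a test.
	It \newterm{has tests for deterministic pairs} if every parallel pair of deterministic morphisms does.
\end{definition}

\begin{example}\label{ex:tests}
	In each of the following cases, $B=\{0,1\}$ and $b=1$.
	\begin{enumerate}
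		\item In $\borelstoch$, the indicator of $\{x \mid h_1(\cdot|x)=h_2(\cdot|x)\}$ is a test.
			It is measurable because $Y$ is countably generated.
		\item The same indicator is a test in $\Kl(D_\R)$, where probabilities may be negative.
			This category is not positive~\cite[Proposition~2.12]{dilations}.
		\item If $\Cdet=\Setcat$, then $\cC$ has tests for deterministic pairs, with $t$ the indicator of $\{x\mid h_1(x)=h_2(x)\}$.
			For the forward implication in Definition~\ref{def:test}, postcompose the defining equation with the function $(x,e,y)\mapsto(x,e,[h_1(x)=y])$, where the bracket denotes a truth value.
			For the backward one, postcompose with the function sending $(x,e,1)$ to $(x,e,h_1(x))$ and $(x,e,0)$ to $(x,e,h_2(x))$.
	\end{enumerate}
\end{example}

\begin{proposition}\label{prop:converse}
	Let $\cC$ be positive, and suppose that $h_1,h_2\colon X\to Y$ have a test.
	Then $h_1=_p h_2$ implies $h_1\approx_p h_2$.
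\end{proposition}
\begin{proof}
	Taking $E=I$ in Definition~\ref{def:test} gives $tp=b\del$, which is deterministic.
	If $\pi$ dilates $p$, then $\pair{t\,\pr_X,\id}\pi$ dilates $b\del$.
	By positivity,
	\[
		\pair{t\,\pr_X,\id}\,\pi=\pair{b\del,\pi}=\pair{b\del,\id}\,\pi .
	\]
	Thus $t\,\pr_X=_\pi b\del$, and hence $h_1\pr_X=_\pi h_2\pr_X$.
	Discarding $X$ gives $(h_1\otimes\id)\pi=(h_2\otimes\id)\pi$.
\end{proof}

\subsection{Adaptive kernels}

An abstract Markov category has no points at which two morphisms could be compared.
We therefore compare them on whole input distributions, and we let a morphism choose its behaviour according to the distribution that it receives.
Identifying morphisms relative to one fixed input is familiar from categories of probability spaces~\cite[Section~13]{fritz} and from the support completion of~\cite{supports}.
Here a single morphism carries a separate kernel for every input.

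\begin{definition}
	For a Markov category $\cC$, the category $\hC$ of \newterm{adaptive kernels} is given as follows.
	\begin{itemize}
		\item An object is a pair $(X,S)$ of an object of $\cC$ and a finite set of \newterm{labels}.
			An \newterm{input} for $(X,S)$ is a pair $i=(p,s)$, where $p$ is any morphism of $\cC$ with codomain $X$ and $s\in S$.
		\item A morphism $\Phi\colon(X,S)\to(Y,T)$ assigns to each input $i=(p,s)$ a label $\Phi[i]\in T$ and a \newterm{component} $\Phi_i\colon X\to Y$, the latter taken modulo $\approx_p$.
			It turns $i$ into the input $\Phi(i)\coloneqq(\Phi_i\,p,\Phi[i])$ for $(Y,T)$.
		\item Composition is given by $(\Psi\Phi)_i\coloneqq\Psi_{\Phi(i)}\Phi_i$ and $(\Psi\Phi)[i]\coloneqq\Psi[\Phi(i)]$.
		\item The tensor product of objects is $(X\otimes X',S\times S')$.
			An input $i=(p,(s,s'))$ for it has the marginals $i_1\coloneqq(p_X,s)$ and $i_2\coloneqq(p_{X'},s')$, and we put
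			\[
				(\Phi\otimes\Phi')_i\coloneqq\Phi_{i_1}\otimes\Phi'_{i_2},\qquad(\Phi\otimes\Phi')[i]\coloneqq(\Phi[i_1],\Phi'[i_2]).
			\]
	\end{itemize}
	A morphism $f\colon X\to Y$ and a function $u\colon S\to T$ define a \newterm{constant} adaptive kernel, with component $f$ and label $u(s)$ at $(p,s)$.
	Identities, coherence isomorphisms, copying and discarding are the constant adaptive kernels coming from $\cC\times\mathsf{FinSet}$.
\end{definition}

\begin{lemma}\label{lem:hat}
	$\hC$ is a Markov category, in which $\pair{\Phi,\Psi}_i=\pair{\Phi_i,\Psi_i}$.
	The constant adaptive kernels define an embedding $\cC\to\hC$ with $X\mapsto(X,\{\ast\})$.
\end{lemma}
\begin{proof}
	By Lemma~\ref{lem:dil}, the input $\Phi(i)$, composites and tensor products do not depend on the choice of representatives.
	Associativity follows from $(\Psi\Phi)(i)=\Psi(\Phi(i))$.
	Since discarding is natural in $\cC$, the marginals of $(\Phi\otimes\Phi')(i)$ are $\Phi(i_1)$ and $\Phi'(i_2)$, and so $\otimes$ is a functor.
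	The coherence isomorphisms only rearrange the marginals of an input, so their naturality reduces componentwise to naturality in $\cC$.
	The object $(I,\{\ast\})$ is terminal.
	All remaining axioms involve only constant adaptive kernels, and they hold because they hold in $\cC\times\mathsf{FinSet}$.

	Both marginals of $\cop(i)$ equal $i$, which gives the formula for $\pair{\Phi,\Psi}$.
	Faithfulness follows by evaluating at the input $(\id_X,\ast)$.
\end{proof}

\begin{theorem}\label{thm:main}
	For a Markov category $\cC$, the following are equivalent:
	\begin{enumerate}
		\item $\cC$ is causal.
		\item $\hC$ is positive and has tests.
		\item $\cC$ embeds into a positive Markov category that has tests.
	\end{enumerate}
	The same equivalences hold with ``deterministically causal'' in (i) and ``tests for deterministic pairs'' in (ii) and (iii).
\end{theorem}
\begin{proof}
	We prove both versions together.
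	Lemma~\ref{lem:hat} gives (ii)$\Rightarrow$(iii).
	For (iii)$\Rightarrow$(i), the larger category is (deterministically) causal by Proposition~\ref{prop:converse}, and this property is inherited by $\cC$.

	Now assume (i), so that $\cC$ is at least deterministically causal.
	If $\Phi$ is deterministic in $\hC$ and $i=(p,s)$, then $\cop\Phi_i\approx_p\pair{\Phi_i,\Phi_i}$ by Lemma~\ref{lem:hat}.
	Hence $\Phi_i$ is $p$-a.s.\ deterministic.

	\emph{Positivity.}
	Let $\Pi$ be an adaptive kernel into $(X,S)\otimes(E,S')$ with deterministic first marginal.
	At an input $i=(p,s)$, the component $\pi\coloneqq\Pi_i$ has a $p$-a.s.\ deterministic marginal $\pi_X$.
	Proposition~\ref{prop:strongpos} gives $\pi\approx_p\pair{\pi_X,\pi_E}$.
	So $\Pi$ and the pairing of its marginals have the same components.
	They also have the same labels, and are therefore equal.

	\emph{Tests.}
	Let $\Phi,\Psi\colon(X,S)\to(Y,T)$, assumed deterministic in the second version.
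	Put $B\coloneqq(I,\{0,1\})$, and let $b$ be the constant state with label $1$.
	Define $t\colon(X,S)\to B$ at $i=(p,s)$ by $t_i\coloneqq\del$ and
	\[
		t[i]=1\quad\iff\quad\Phi[i]=\Psi[i]\ \text{ and }\ \Phi_i\approx_p\Psi_i.
	\]
	Both $t$ and $b$ are deterministic, since their components take values in $I$.

	Let $Q$ be an adaptive kernel into $(X,S)\otimes(E,S')$, and let $j=(r,a)$ be an input for its domain.
	Write $q\coloneqq Q_j$, and let $i=(p,s)$ be the first marginal of $Q(j)$, so that $p=\pr_X\,q\,r$.
	The adaptive kernels $\pair{\id,t\,\pr}Q$ and $\pair{\id,b\del}Q$ agree at $j$ if and only if $t[i]=1$.
	The adaptive kernels $\pair{\id,\Phi\,\pr}Q$ and $\pair{\id,\Psi\,\pr}Q$ agree at $j$ if and only if
	\begin{equation}\label{eq:agree}
		\Phi[i]=\Psi[i]\qquad\text{and}\qquad\pair{\id,\Phi_i\pr_X}\,q\ \approx_r\ \pair{\id,\Psi_i\pr_X}\,q.
	\end{equation}
	So it suffices to show that \eqref{eq:agree} is equivalent to $t[i]=1$.

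	If $t[i]=1$, then \eqref{eq:agree} follows from Lemma~\ref{lem:dil}(ii) and (iii).
	Conversely, assume \eqref{eq:agree}.
	Precomposing with $r$ and discarding $E$ gives $\Phi_i=_p\Psi_i$.
	In the first version, causality yields $\Phi_i\approx_p\Psi_i$.
	In the second version, $\Phi_i$ is $p$-a.s.\ deterministic, and Proposition~\ref{prop:dc}(iii) yields the same.
	Thus $t[i]=1$.
\end{proof}

\subsection{Causality of representable Markov categories}

A representable Markov category is positive if and only if its monad is strongly affine, which is a pullback condition due to Jacobs~\cite{jacobs}; see \cite[Proposition~2.14]{dilations}.
We now give the corresponding conditions for both forms of causality.

Let $P$ have multiplication $\mu$ and strength $\sigma$ as a monad on $\Cdet$.
For objects $Y$ and $E$, put $Z\coloneqq PY\times PY$ and consider the two maps
\[
	u_k\coloneqq\mu\circ P\bigl(\sigma\circ\pair{\id,\pr_k\pr_Z}\bigr)\colon\ P(Z\times E)\longrightarrow P(Z\times E\times Y),\qquad k=1,2.
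\]
The map $u_k$ appends a sample from the $k$-th distribution.
Let $K_{Y,E}$ be the equalizer of $u_1$ and $u_2$.
If it does not exist in $\Cdet$, we form it, and the left square below, in presheaves on $\Cdet$.

\begin{proposition}\label{prop:monad}
	Let $\cC$ be representable, and consider the squares
	\[
		\begin{tikzcd}
			K_{Y,E} \ar[hook]{r} \ar{d} & P(Z\times E) \ar{d}{P\pr} \\
			K_{Y,I} \ar[hook]{r} & PZ
		\end{tikzcd}
		\qquad\qquad
		\begin{tikzcd}[column sep=huge]
			P(X\times E) \ar{r}{P(\cop\times\id)} \ar{d}[swap]{P\pr} & P(X\times X\times E) \ar{d}{P\pr} \\
			PX \ar{r}{P\cop} & P(X\times X)
		\end{tikzcd}
	\]
	\begin{enumerate}
		\item $\cC$ is causal if and only if the left square is a pullback for all $Y$ and $E$.
		\item $\cC$ is deterministically causal if and only if the right square is a pullback for all $X$ and $E$.
	\end{enumerate}
\end{proposition}
\begin{proof}
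	For (i), put $s_k\coloneqq\samp\,\pr_k\colon Z\to Y$.
	For $\rho\colon A\to Z\otimes E$ we have $u_k\rho^\sharp=(\pair{\id,s_k\pr_Z}\rho)^\sharp$.
	So $\rho^\sharp$ factors through $K_{Y,E}$ if and only if $s_1\pr_Z=_\rho s_2\pr_Z$.
	Discarding $E$ provides the left vertical arrow, and the square is a pullback if and only if
	\begin{equation}\label{eq:universal}
		s_1=_{\rho_Z}s_2\quad\implies\quad s_1\pr_Z=_\rho s_2\pr_Z
	\end{equation}
	for all $\rho$.
	Causality implies \eqref{eq:universal} by Lemma~\ref{lem:dil}.

	Conversely, assume \eqref{eq:universal}, let $h_1=_p h_2$, and let $\pi$ dilate $p$.
	The morphism $m\coloneqq\pair{h_1^\sharp,h_2^\sharp}$ is deterministic and satisfies $s_km=h_k$.
	Hence
	\begin{equation}\label{eq:transfer}
		\pair{\id,s_k}\,m\,p=(m\otimes\id)\pair{\id,h_k}\,p,
	\end{equation}
	and so $s_1=_{mp}s_2$.
	Applying \eqref{eq:universal} to $\rho\coloneqq(m\otimes\id)\pi$ and discarding $Z$ gives $(h_1\otimes\id)\pi=(h_2\otimes\id)\pi$.

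	For (ii), the horizontal arrows are split monomorphisms.
	Under the adjunction, the pullback property is therefore exactly condition (ii) of Proposition~\ref{prop:dc}.
\end{proof}

The right square is the image under $P$ of a pullback along a monomorphism.
Condition (ii) is thus a special case of tautness in the sense of Manes~\cite{manes}.

\begin{corollary}\label{cor:ascompat}
	Let $\cC$ be a.s.-compatibly representable.
	Then $\cC$ is causal if and only if the right square is always a pullback.
	If $\cC$ also has tests for deterministic pairs, for instance if $\Cdet=\Setcat$, then $\cC$ is causal if and only if it is positive.
\end{corollary}
\begin{proof}
	If $h_1=_p h_2$, then $h_1^\sharp=_p h_2^\sharp$.
	Deterministic causality gives $h_1^\sharp\approx_p h_2^\sharp$, and composing with $\samp$ gives $h_1\approx_p h_2$.
	So the two forms of causality coincide.
	Now use Propositions~\ref{prop:monad}, \ref{prop:strongpos} and~\ref{prop:converse}.
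\end{proof}

Neither hypothesis of the last statement can be dropped.
The counterexample of \cite[Proposition~2.25]{dilations} has $\Cdet=\Setcat$, and the one in Proposition~\ref{prop:assoc} below is a.s.-compatibly representable.

In view of Corollary~\ref{cor:ascompat}, one may ask whether the extension in Theorem~\ref{thm:main} can be chosen a.s.-compatibly representable.
This fails even for categories with conditionals.

\begin{proposition}\label{prop:norep}
	There is a Markov category with conditionals that does not embed into any causal and a.s.-compatibly representable Markov category.
\end{proposition}
\begin{proof}
	Let $R=\{0<\varepsilon<1\}$, with $\max$ as addition and $\varepsilon^2=0$.
	Then $\Kl(D_R)$ has conditionals.
	Where the marginal $f_X(x|a)$ is $1$, take $c(y|x,a)\coloneqq f(x,y|a)$.
	Where it is $\varepsilon$, take $c(y|x,a)\coloneqq 1$ if $f(x,y|a)=\varepsilon$, and $0$ otherwise.
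	Where it is $0$, take any point mass.

	Let $X=\{1,2\}$ and $Y=\{0,1\}$.
	Define $p\colon I\to X$, $h_1,h_2\colon X\to Y$ and $\rho\colon I\to X\otimes X\otimes Y$ by their nonzero entries
	\[
		p(x)=1,\qquad h_k(0|x)=1,\qquad h_k(1|k)=\varepsilon,\qquad\rho(x,x,0)=1,\qquad\rho(1,2,1)=\varepsilon,
	\]
	where $x$ and $k$ range over $\{1,2\}$.
	Then $h_1\neq_p h_2$, and for $k=1,2$,
	\begin{equation}\label{eq:rho}
		\pair{\pr_k,\pr_Y}\,\rho=\pair{\id,h_k}\,p,\qquad\qquad h_k\pr_1=_\rho h_k\pr_2 .
	\end{equation}
	The second equation holds because $\varepsilon\,h_k(\cdot|1)=\varepsilon\,h_k(\cdot|2)$.

	We show that \eqref{eq:rho} implies $h_1=_p h_2$ in every causal and a.s.-compatibly representable category, which rules out an embedding.
	Use $m$ and $s_k$ as in the proof of Proposition~\ref{prop:monad}.
	We have $h_k^\sharp\pr_1=_\rho h_k^\sharp\pr_2$ for both $k$.
	Replacing one entry of the pair at a time gives $m\,\pr_1=_\rho m\,\pr_2$.
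	With the first equation in \eqref{eq:rho}, this yields
	\[
		(m\otimes\id)\pair{\id,h_1}\,p=(m\otimes\id)\pair{\id,h_2}\,p.
	\]
	By \eqref{eq:transfer}, this says $s_1=_{mp}s_2$.
	Causality and Lemma~\ref{lem:dil} give $s_1m=_p s_2m$, which is $h_1=_p h_2$.
\end{proof}

\section{Separating the weaker axioms}\label{sec:separating}

By Propositions~\ref{prop:strongpos} and~\ref{prop:converse} and Example~\ref{ex:tests}, positivity, relative positivity and deterministic causality coincide when $\Cdet=\Setcat$.
To separate them, we use objects with additional structure.

\subsection{Positivity without relative positivity}

Our first category records only which outputs depend on which inputs, and which outputs share a source of noise.
It is a variant of the decorated linear maps of Stein and Samuelson~\cite{steinsamuelson}, in which the noise is allowed to depend on the input.

By a semilattice we mean a finite join-semilattice with least element $0$, and homomorphisms preserve $0$ and joins.
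For a semilattice $X$, let $NX$ be the semilattice of nonempty down-sets of $X$ under union.
Its least element is $\{0\}$.
Setting $Nf(S)\coloneqq\down f(S)$ makes $N$ a functor.

The category $\Dep$ has semilattices as objects.
A morphism $A\to X$ is a pair $(f,\varphi)$ of homomorphisms $f\colon A\to X$ and $\varphi\colon A\to NX$, and we call $\varphi$ its \newterm{noise}.
Composition is
\[
	(g,\psi)(f,\varphi)\coloneqq(gf,\ Ng\circ\varphi\ \cup\ \psi\circ f).
\]
It is associative because $N$ is a functor and each $Ng$ preserves unions.
The tensor product of objects is the cartesian product, and $(f,\varphi)\otimes(f',\varphi')$ is $f\times f'$ with noise
\[
	(a,a')\longmapsto\bigl(\varphi(a)\times\{0\}\bigr)\cup\bigl(\{0\}\times\varphi'(a')\bigr).
\]
This is functorial because homomorphisms preserve $0$.
The one-element semilattice is terminal.
With the structure maps of the cartesian product, taken with zero noise, $\Dep$ is a Markov category.

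\begin{proposition}\label{prop:dep}
	$\Dep$ is representable and positive, but not relatively positive.
\end{proposition}
\begin{proof}
	If $\varphi(a)$ contains some $x\neq0$, then $(x,x)$ lies in the noise of $\cop(f,\varphi)$ at $a$, but not in that of $\pair{(f,\varphi),(f,\varphi)}$.
	So the deterministic morphisms are exactly those with zero noise.
	Morphisms $A\to X$ correspond to homomorphisms $A\to X\times NX$, naturally with respect to deterministic morphisms into $A$.
	Hence $\Dep$ is representable, with $PX=X\times NX$.

	Suppose that $\pi=(f,\varphi)\colon A\to X\otimes E$ has deterministic marginal $\pi_X$.
	Then $\varphi(a)\subseteq\{0\}\times E$, and so $\varphi(a)=\{0\}\times N\pr_E(\varphi(a))$.
	This is the noise of $\pair{\pi_X,\pi_E}$ at $a$, which proves positivity.

	Now let $X=E=\{0<1\}$.
	A morphism out of $X$ is determined by its value and noise at $1$.
	Let $p\colon X\to X$ have value $1$ and noise $\down1$, and let $\pi\colon X\to X\otimes E$ have value $(1,0)$ and noise $\down(1,1)$.
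	Both $\pair{\id,\cop\pi_X}p$ and $\pair{\id,\pair{\pi_X,\pi_X}}p$ have value $(1,1,1)$ and noise $\down(1,1,1)$.
	Thus $\pi_X$ is $p$-a.s.\ deterministic.
	However, $\pair{\id,\pi}p$ and $\pair{\id,\pair{\pi_X,\pi_E}}p$ have the respective noises
	\[
		\down(1,1,0)\cup\down(0,1,1)\qquad\text{and}\qquad\down(1,1,0)\cup\down(0,0,1).
	\]
	These differ, so relative positivity fails.
\end{proof}

\subsection{Relative positivity without deterministic causality}

Our second category allows negative probabilities, but requires certain means and covariances to be nonnegative.
The covariance condition is modelled on the associated random variables of Esary, Proschan and Walkup~\cite{association}.

An object of $\Assoc$ is a set $X$ together with a set $S_X$ of functions $X\to[0,\infty)$ that contains the nonnegative constants, is closed under sums and products, and separates points.
The tensor product of $X$ and $Y$ is $X\times Y$, equipped with the finite sums of functions $f(x)g(y)$ for $f\in S_X$ and $g\in S_Y$.
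For $k\colon A\to X$ in $\Kl(D_\R)$, write
\[
	k^*f(a)\coloneqq\sum_x k(x|a)f(x),\qquad\Cov_k(f,g)\coloneqq k^*(fg)-k^*f\cdot k^*g.
\]
The morphisms of $\Assoc$ are the \newterm{admissible} $k$, meaning that for all $f,g\in S_X$:
\begin{enumerate}[label=(\alph*)]
	\item The functions $k^*f$ and $\Cov_k(f,g)$ belong to $S_A$.
	\item If $k^*f(a)=0$ or $\Cov_k(f,f)(a)=0$, then $f$ is constant on the support of $k(\cdot|a)$.
\end{enumerate}
The constant in (b) is necessarily $k^*f(a)$.

\begin{lemma}
	$\Assoc$ is a Markov category, with the structure inherited from $\Kl(D_\R)$.
\end{lemma}
\begin{proof}
	A function $u\colon A\to X$ is admissible if and only if $f\circ u\in S_A$ for all $f\in S_X$.
	So all structure maps are admissible.

	Let $k\colon A\to X$ and $l\colon X\to Y$ be admissible.
	Condition (a) for $lk$ follows from $(lk)^*=k^*l^*$ and
	\begin{equation}\label{eq:cov}
		\Cov_{lk}(f,g)=k^*\Cov_l(f,g)+\Cov_k(l^*f,l^*g).
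	\end{equation}
	For (b), let $U$ be the support of $k(\cdot|a)$.
	The support of $lk(\cdot|a)$ is contained in the union of the supports of $l(\cdot|x)$ for $x\in U$.
	If $k^*l^*f(a)=0$, then $l^*f$ vanishes on $U$, and so $f$ vanishes on that union.
	If $\Cov_{lk}(f,f)(a)=0$, then both nonnegative terms on the right of \eqref{eq:cov} vanish at $a$.
	By the first, $\Cov_l(f,f)$ vanishes on $U$, so $f$ equals $l^*f(x)$ on the support of $l(\cdot|x)$ for each $x\in U$.
	By the second, $l^*f$ is constant on $U$.
	Hence $f$ is constant on the union.

	It remains to treat $\id_W\otimes k$.
	For $F=\sum_i u_i\otimes f_i$ and $G=\sum_j v_j\otimes g_j$ in $S_{W\times X}$, we have
	\[
		(\id\otimes k)^*F=\sum_i u_i\otimes k^*f_i,\qquad\Cov_{\id\otimes k}(F,G)=\sum_{i,j}u_iv_j\otimes\Cov_k(f_i,g_j),
	\]
	which gives (a).
	Condition (b) at $(w,a)$ is condition (b) for $k$, applied to $F(w,\cdot)\in S_X$.
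\end{proof}

\begin{proposition}\label{prop:assoc}
	$\Assoc$ is a.s.-compatibly representable and relatively positive, but not deterministically causal.
\end{proposition}
\begin{proof}
	Determinism and almost sure equality are computed in $\Kl(D_\R)$.
	So the deterministic morphisms are the admissible functions.
	Moreover, $h_1=_p h_2$ holds if and only if $h_1(\cdot|x)=h_2(\cdot|x)$ for all $x$ in the \emph{support of $p$}, by which we mean the union of the supports of all $p(\cdot|a)$.

	\emph{Representability.}
	Let $PX$ be the set of admissible states on $X$.
	Let $S_{PX}$ be generated under sums and products by the nonnegative constants and by the functions $m\mapsto m^*f$ and $m\mapsto\Cov_m(f,g)$ for $f,g\in S_X$.
	The linear span of $S_X$ is a unital algebra separating points, so it restricts onto all functions on any finite subset of $X$.
	Hence the functions $m\mapsto m^*f$ separate the points of $PX$, and $PX$ is an object.
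	The kernel $\samp(x|m)\coloneqq m(x)$ is admissible by construction.

	If $k\colon A\to X$ is admissible, then so is every state $k(\cdot|a)$.
	The function $k^\sharp\colon a\mapsto k(\cdot|a)$ is admissible by (a), and it is the only function with $\samp\,k^\sharp=k$.
	This proves representability.
	The description of $=_p$ above shows that it is a.s.-compatible.

	\emph{Relative positivity.}
	Let $\pi\colon A\to X\otimes E$ have a $p$-a.s.\ deterministic marginal $\pi_X$, and let $a$ be in the support of $p$.
	Then $\pi_X(\cdot|a)=\delta_x$ for some $x$.
	By (b), every $f\circ\pr_X$ with $f\in S_X$ equals $f(x)$ on the support of $\pi(\cdot|a)$.
	Since $S_X$ separates points, this support lies in $\{x\}\times E$.
	Thus $\pi(\cdot|a)=\delta_x\otimes\pi_E(\cdot|a)$, as required.

	\emph{Failure of deterministic causality.}
	Let $X=\{0,1\}$ and $S_X=\{x\mapsto\alpha+\beta x\mid\alpha,\beta\geq0\}$.
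	Then $S_{X^3}$ consists of the nonnegative combinations of monomials in three idempotent variables.
	Consider
	\[
		\omega\coloneqq\tfrac12\delta_{000}+\tfrac12\delta_{111}+\tfrac18(\delta_{101}-\delta_{100}).
	\]
	Every nonconstant monomial has mean $\frac12$ or $\frac58$.
	A product of nonconstant monomials is again one, so any two of them, equal or not, have covariance at least $\frac12-\frac{25}{64}>0$.
	Hence all covariances in $S_{X^3}$ are nonnegative, and every nonconstant element has positive mean and variance.
	So $\omega$ is admissible.
	Its marginal on the first two factors is $\cop q$ for the uniform state $q$.
	But $\omega(1,0,1)\neq0$, so $\omega$ does not factor through $\cop\otimes\id$.
	This violates Proposition~\ref{prop:dc}(ii).
\end{proof}

\section{Consequences of conditionals beyond causality}\label{sec:beyond}

We now consider embeddings into categories with conditionals.
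The obstructions come from applying positivity after gluing a chain of joint distributions.

\subsection{The path axioms}

\begin{definition}
	Let $n\geq2$, and consider the following data in a Markov category:
	\begin{itemize}
		\item states $\pi_i\colon I\to X_{i-1}\otimes X_i$ for $1\leq i\leq n$, such that $\pi_i$ and $\pi_{i+1}$ have the same marginal on $X_i$;
		\item a deterministic state $b\colon I\to B$, and morphisms $t_i\colon X_{i-1}\otimes X_i\to B$ with $t_i\pi_i=b$;
		\item morphisms $c\colon B^{\otimes n}\to Y$ and $y\colon I\to Y$ with $c\,\tau=y\del$, where
			\[
				\tau\coloneqq\pair{t_1\pr_{0,1},\dots,t_n\pr_{n-1,n}}\colon X_0\otimes\dots\otimes X_n\to B^{\otimes n}.
			\]
	\end{itemize}
	The \newterm{$n$-th path axiom} says that all such data satisfy $c\,b^{\otimes n}=y$.
\end{definition}

Think of each $t_i$ as an edge relation that holds almost surely under $\pi_i$, and of $c$ as conjunction.
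The axiom then forbids that there are no paths of length $n$ at all.

\begin{proposition}\label{prop:path}
	Every subconditional Markov category satisfies all path axioms.
\end{proposition}
\begin{proof}
	Markov functors preserve the hypotheses and embeddings reflect the conclusion, so we may assume that conditionals exist.
	Start from $\pi_1$, and for $i=1,\dots,n-1$ apply a conditional $X_i\to X_{i+1}$ of $\pi_{i+1}$ to a copy of the last output.
	This produces a state $\omega$ on $X_0\otimes\dots\otimes X_n$ whose marginal on $X_{i-1}\otimes X_i$ is $\pi_i$.
	Each of the $n$ marginals of $\tau\omega$ equals $b$, so repeated use of positivity gives $\tau\omega=b^{\otimes n}$.
	Hence $c\,b^{\otimes n}=c\,\tau\omega=y$.
\end{proof}

It is known that a nonmeasurable set can prevent gluing within the category of measurable spaces; see \cite{sanchezterraf} for the related failure of semipullbacks.
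The same phenomenon prevents gluing in every extension of $\stoch$.

\begin{proposition}\label{prop:stoch}
	$\stoch$ violates the second path axiom.
	Moreover, every Markov functor from $\stoch$ to a Markov category with conditionals identifies all parallel morphisms.
\end{proposition}
\begin{proof}
	Partition $X_1\coloneqq[0,1]$ into two sets $X_0$ and $X_2$ of outer Lebesgue measure $1$, such as a Bernstein set and its complement.
	Give them the trace $\sigma$-algebras.
	For $j\in\{0,2\}$, the formula $\lambda_j(X_j\cap S)\coloneqq\lambda(S)$, where $S$ is Borel and $\lambda$ is Lebesgue measure, defines a probability measure on $X_j$.
	Let $\pi_1$ and $\pi_2$ be the images of $\lambda_0$ and $\lambda_2$ under $x\mapsto(x,x)$.
	Both have marginal $\lambda$ on $X_1$.

	Let $B=Y=\{0,1\}$, and let $t_i$ be the indicator of equality.
	It is measurable, being a restriction of the indicator of the diagonal of $[0,1]^2$, and $t_i\pi_i=\delta_1$.
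	Let $c$ be conjunction.
	Since $X_0$ and $X_2$ are disjoint, we have $c\,\tau=\delta_0\del$.
	But $c(\delta_1\otimes\delta_1)=\delta_1\neq\delta_0$.

	If $F$ is a Markov functor into a category with conditionals, then Proposition~\ref{prop:path} applied to the image of these data gives $F\delta_0=F\delta_1$.
	Any parallel kernels $f$ and $g$ can be written as $h(\id\otimes\delta_0)$ and $h(\id\otimes\delta_1)$ for a single kernel $h$.
	Therefore $Ff=Fg$.
\end{proof}

The category $\stoch$ is causal~\cite[Example~11.35]{fritz} and satisfies the Cauchy--Schwarz axiom~\cite[Lemma~2.7]{aldoushoover}.
So these two axioms together still do not imply subconditionality.
We can now complete Figure~\ref{fig:hierarchy}.

\begin{theorem}\label{thm:strict}
	Each condition in Definition~\ref{def:axioms} implies the next one.
	None of these implications can be reversed, even for representable Markov categories.
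\end{theorem}
\begin{proof}
	The implication (iv)$\Rightarrow$(v) is Proposition~\ref{prop:strongpos}, and (v)$\Rightarrow$(vi) follows by taking $p=\id$.
	The others are immediate or were noted after the definition.
	We turn to the converses.
	\begin{description}[font=\normalfont]
		\item[(ii)$\not\Rightarrow$(i):]
			For the semiring $R$ of nonnegative dyadic rationals, $\Kl(D_R)$ is representable and embeds into $\Kl(D_{\R_{\geq0}})$, which has conditionals.
			It has none itself, since conditioning a state with weights $\frac14,\frac12,\frac14$ on its first two points requires the weight $\frac13$.
		\item[(iii)$\not\Rightarrow$(ii):]
			Use $\stoch$ and Proposition~\ref{prop:stoch}.
			We recall why $\stoch$ is representable by the Giry spaces $PX$ (cf.~\cite{mossperrone}).
			Deterministic kernels are the $\{0,1\}$-valued ones.
			Under a $\{0,1\}$-valued probability measure $\nu$ on $PX$, each evaluation map is almost surely constant, with value given by $m\coloneqq\samp\,\nu$.
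			So $\nu$ and $\delta_m$ agree on a generating family.
			The sets on which two $\{0,1\}$-valued probability measures agree form a $\sigma$-algebra, whence $\nu=\delta_m$.
			Thus composition with $\samp$ is a bijection from deterministic kernels $A\to PX$ to kernels $A\to X$.
		\item[(iv)$\not\Rightarrow$(iii):]
			By \cite[Proposition~2.25]{dilations}, the semiring $R$ of ideals of $\Z[2i]$ has no zero divisors, and $\Kl(D_R)$ is representable and positive but not causal.
			It is deterministically causal by Example~\ref{ex:tests}(iii) and Proposition~\ref{prop:converse}.
		\item[(v)$\not\Rightarrow$(iv):] This is Proposition~\ref{prop:assoc}.
		\item[(vi)$\not\Rightarrow$(v):] This is Proposition~\ref{prop:dep}. \qedhere
	\end{description}
\end{proof}

\subsection{No finite list of axioms suffices}

One could still hope to characterize subconditionality by adding a few axioms to causality.
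We show that this is impossible.
The situation is analogous to Malcev's theorem on embedding semigroups into groups~\cite{malcev}.

We regard a strict Markov category as a first-order structure with one sort for objects and one for morphisms.
Composition is a ternary relation, and the rest of the structure is given by function symbols.
Causality, positivity and each path axiom are then first-order sentences.

\begin{theorem}\label{thm:infinite}
	There are strict Markov categories $\cC_2,\cC_3,\dots$ such that:
	\begin{enumerate}
		\item $\cC_n$ violates the $n$-th path axiom.
		\item Every first-order sentence that holds in all strict subconditional Markov categories holds in all but finitely many $\cC_n$.
	\end{enumerate}
	Consequently, no finite set of first-order sentences axiomatizes subconditionality.
\end{theorem}

The idea is to build a category whose only obstruction is a missing path of length $n$.
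A bounded number of conditioning and composition steps can only assemble paths of bounded length, so the obstruction disappears in the limit.

Fix $n\geq2$ and an irrational number $\alpha$.
Consider the standard Borel space and the Borel automorphism
\[
	X\coloneqq(\R/\Z)\times\bigl((\Z/n\Z)\sqcup\{\infty\}\bigr),\qquad T(\theta,j)\coloneqq(\theta+\alpha,j+1),
\]
where $\infty+1=\infty$.
The resulting action of $\Z$ is free.
Call a point \newterm{marked} if $j=0$ and \newterm{remote} if $j=\infty$.
Let $\lambda$ be the uniform distribution on the remote points, which is $T$-invariant.
We write $x\to x'$ if $x'=Tx$ and $x'$ is not marked.
To a tuple $x=(x_1,\dots,x_m)$ in $X$ we attach the following notions.
\begin{itemize}
	\item Its \newterm{pattern} records which of the statements ``$x_j=T^kx_i$'' and ``$T^kx_i$ is marked'' are true, for all $i,j$ and all $k\in\Z$.
		There are countably many patterns, and each occurs on a Borel set.
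	\item Its \newterm{graph} is $\{(i,j)\mid x_i\to x_j\}$, which is determined by the pattern.
	\item It has \newterm{spread at most $s$} if $|k|\leq s$ whenever $x_j=T^kx_i$ for remote entries $x_i$ and $x_j$.
\end{itemize}

Let $B\coloneqq\{0,1\}$.
The objects of $\cK_n$ are the finite words in $X$ and $B$, each standing for the corresponding product space.
The morphisms are the Markov kernels that can be presented as follows.
Given an input with $X$-entries $x$ and $B$-entries $\beta$, draw finitely many independent samples $u_1,u_2,\dots$ from $\lambda$.
Each $X$-output is a fixed expression $T^kx_i$ or $T^ku_j$, and each $B$-output is a fixed function of $\beta$ and the pattern of $x$.
A morphism has \newterm{radius at most $r$} if it has a presentation in which all exponents satisfy $|k|\leq r$.
We write $f\equiv_s g$ if $f$ and $g$ agree on all inputs whose $X$-entries have spread at most $s$.

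\begin{lemma}\label{lem:K}
	$\cK_n$ is a strict Markov category whose structure maps have radius $0$.
	If $f$ and $g$ have radius at most $r$, then:
	\begin{enumerate}
		\item $f\otimes g$ has radius at most $r$, and $gf$ has radius at most $2r$ when it is defined.
		\item On inputs of spread at most $s$, the output of $f$ almost surely has spread at most $s+2r$.
		\item If $f\colon A\to Y\otimes Z$, then $f$ has a conditional $Y\otimes A\to Z$ of radius at most $2r$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Orbits are countable, so almost surely the $u_j$ lie in pairwise distinct remote orbits that contain no $x_i$.
	The pattern of the outputs is therefore almost surely a fixed function of the pattern of the inputs.
	This gives closure under composition, where exponents add, and it gives (ii).
	The claims about tensor products and structure maps are immediate.

	For (iii), consider a sample $u_j$ that occurs in $Y$, and choose one output $y=T^lu_j$ in which it does.
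	The conditional computes each output $T^ku_j$ in $Z$ as $T^{k-l}y$.
	It draws afresh the samples that do not occur in $Y$, which are independent of the $Y$-output.
	All other outputs in $Z$ are functions of the input from $A$, and are computed as in $f$.
\end{proof}

Let $\cL_n\subseteq\cK_n$ consist of the morphisms with a presentation in which every $X$-output is $x_i$, $u_j$ or $Tu_j$, and every $B$-output is a function of $\beta$ and the graph of $x$.
For such a morphism, the graph of the outputs is almost surely a fixed function of the graph of the inputs.
Hence $\cL_n$ is a Markov subcategory.
Its morphisms have radius at most $1$, and they almost surely preserve the property of having spread at most $1$.
So $\equiv_1$ is compatible with composition and tensor products in $\cL_n$, and we define
\[
	\cC_n\coloneqq\cL_n/{\equiv_1}.
\]

\begin{lemma}\label{lem:stable}
	For $1\leq s<n$, the relations $\equiv_s$ and $\equiv_1$ coincide on $\cL_n$.
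\end{lemma}
\begin{proof}
	Let $f\equiv_1 g$ in $\cL_n$.
	Given the input, the $B$-outputs are constant, so we may compare the $X$-outputs and the $B$-outputs separately.

	Evaluate $f$ and $g$ on an input with distinct entries, none of them remote.
	The outputs that are not remote reveal which inputs are copied to which places.
	The joint law of the remaining $X$-outputs does not depend on the input.
	So the $X$-outputs of $f$ and $g$ have the same law on every input.

	Now take an input of spread at most $s$.
	Its entries in any one remote orbit have the form $T^kz$ with $0\leq k\leq s$, for a suitable $z$.
	Replace $z$ by a marked point $z'$ from an orbit not yet used.
	Since $s<n$, none of $Tz',\dots,T^sz'$ is marked, and so the graph is unchanged.
	Doing this for every remote orbit produces an input with the same graph and no remote entries.
	There $f$ and $g$ agree, so their $B$-outputs also agree on the original input.
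	Thus $f\equiv_s g$.
	The reverse implication is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
	For (i), let every $\pi_i$ be the law of $(u,Tu)$ with $u$ drawn from $\lambda$.
	Both of its marginals are $\lambda$.
	Let every $t_i\colon X\otimes X\to B$ be the indicator of $\to$, so that $t_i\pi_i=\delta_1$, and let $c$ be conjunction.
	A tuple of spread at most $1$ cannot form a path $x_0\to\dots\to x_n$.
	Indeed, a remote path has $x_n=T^nx_0$ with $n\geq2$, while on any other path one of $x_1,\dots,x_n$ would be marked.
	So $c\,\tau=\delta_0\del$ in $\cC_n$, whereas $c\,\delta_1^{\otimes n}=\delta_1\neq\delta_0$.

	For (ii), let $\mathcal{U}$ be any nonprincipal ultrafilter on $\{2,3,\dots\}$, and let $\cC_\infty$ be the ultraproduct of the $\cC_n$.
	We show that $\cC_\infty$ is subconditional.

	Define a category $\cD$ with the same objects as $\cC_\infty$.
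	A morphism is represented by a sequence of morphisms $f_n$ of $\cK_n$ of the appropriate types, given for $\mathcal{U}$-almost all $n$, whose radii are bounded independently of $n$.
	Two sequences $(f_n)$ and $(g_n)$ are identified if
	\[
		\{n\mid f_n\equiv_s g_n\}\in\mathcal{U}\qquad\text{for every } s\geq1.
	\]
	By Lemma~\ref{lem:K}(i), sequences of bounded radius are closed under composition and tensor products.
	The relation $\equiv_s$ is preserved by postcomposition.
	It is preserved by tensor products because subtuples inherit bounds on the spread.
	If $f$ has radius at most $r$, then $g\equiv_{s+2r}g'$ implies $gf\equiv_s g'f$ by Lemma~\ref{lem:K}(ii).
	So the identification is compatible with all operations, and $\cD$ is a Markov category.
	It has conditionals by Lemma~\ref{lem:K}(iii), applied for each $n$.

	A sequence of morphisms of $\cL_n$ has radii at most $1$, and thus defines a morphism of $\cD$.
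	For each fixed $s$, Lemma~\ref{lem:stable} applies to all but finitely many $n$.
	Two such sequences are therefore identified in $\cD$ if and only if they are identified in $\cC_\infty$.
	This gives an embedding $\cC_\infty\to\cD$.

	Now suppose that a sentence as in (ii) fails in infinitely many $\cC_n$.
	Choose $\mathcal{U}$ to contain the set of these $n$.
	By \L o\'s's theorem, the sentence fails in the subconditional category $\cC_\infty$, which is a contradiction.

	Finally, any finite set of sentences valid in all strict subconditional categories holds in some $\cC_n$.
	By (i) and Proposition~\ref{prop:path}, this $\cC_n$ is not subconditional.
\end{proof}

In particular, all but finitely many $\cC_n$ are causal, and the path axioms include infinitely many conditions that are inequivalent even for causal Markov categories.
Our results do not decide the following two points.

\begin{question}
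	Does subconditionality have a natural infinite axiomatization?
	Does positivity imply relative positivity for a.s.-compatibly representable Markov categories?
\end{question}

\end{document}
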